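\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\rad}{\mathfrak{r}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1:}\ }

\begin{document}

\begin{flushleft}
{\LARGE\bf On the integrability of proper differential sequences of ordinary differential equations}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}:\\
We consider proper differential sequences whose seed equation and recursion operator have coprime orders. We prove that every member of order at least three can be integrated by algebraic operations, quadratures and at most one linear system, of order at most four. This yields completely compatible alternative equations, also for nonlocal recursion operators. Examples show that neither the coprimality nor the linear system can be omitted.

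\section{Introduction}

Euler and Leach \cite{EL} introduced {\it proper differential sequences} $F=0$, $RF=0$, $R^2F=0,\ldots$, in which the operator $R$ commutes with the linearisation of every member. Their main result, \cite[Proposition 2]{EL}, attaches to such a sequence an alternative sequence of fixed order, provided that a chain of operator equations can be solved. It guarantees only that the two sequences have solutions in common. Complete compatibility was verified for three point-linearisable families, but was not obtained for the Burgers sequence, whose recursion operator is nonlocal. A general theorem on integrability and the treatment of nonlocal operators were left open.

Other work on differential sequences concerns particular families. These include the Riccati and Ermakov--Pinney sequences \cite{EEL,ALM} and the chains $(D_x+ku^m)^nu=0$, which Muriel and Nucci \cite{MN} integrated completely. The general results known to us need further structure. The stationary equations of soliton hierarchies are integrated by means of a Hamiltonian structure or a Lax pair equivalent to the equation \cite{BN,Kr}. \v{C}ap, Doubrov and The \cite{CDT} obtain first integrals from curvature when the Wilczynski invariants of the linearisation vanish. Morales--Ramis theory \cite{MR} argues in the opposite direction, from integrability to the linearisation.

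Our aim is a general integrability theorem that uses only the commutation property. The orders $n$ of $F$ and $k$ of $R$ are arbitrary coprime numbers, and $R$ may have any number of nonlocal terms. We do not assume that $R$ is hereditary or that the equations are Hamiltonian, polynomial or autonomous. The proof combines the theory of commuting operators \cite{BC,Kr} with Cartan's method of equivalence and Lie's classification of contact algebras \cite{Ol95,DK}. The theory of commuting operators is not sufficient by itself, because the normalised coefficients of the operators need not determine $u$ and may even be constant.

Section 2 contains the definitions and removes the nonlocal terms. In Section 3 we state and prove the theorem and test its hypotheses on examples. The analysis of the spectral curve is given in an Appendix.

\section{General description}

All functions are complex analytic, and all statements are local near a generic point. We write $u_{jx}=d^ju/dx^j$ and denote the total derivative by $D$. Consider the sequence
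\begin{gather}\label{seq}
E_i:=R^{i-1}F(x,u,u_x,\ldots,u_{nx})=0,\qquad i=1,\ldots,m,
\end{gather}
where $m$ may be infinite and
\begin{gather}\label{R}
R=G_kD^k+\cdots+G_1D+G_0+\sum_{a=1}^{\ell}Q_aD^{-1}\circ J_a,\qquad k\geq1.
\end{gather}
The $E_i$ and the coefficients of $R$ are functions of $x,u,u_x,\ldots$. We assume that $E_i$ has order $N=n+(i-1)k$, that the coefficients of $R$ are defined on $E_i=0$, and that $G_k$ and $\p E_i/\p u_{Nx}$ do not vanish there. The linearisation of $E_i$ is
\begin{gather*}
L_{E_i}=\sum_{j=0}^{N}\frac{\p E_i}{\p u_{jx}}D^j.
\end{gather*}

\head{Definition 1}{\it The sequence (\ref{seq}) is proper if, for every $i$, the identity $[L_{E_i},R]=0$ of pseudodifferential operators holds on the solutions of $E_i=0$.}

\head{Remark}This is the first condition of \cite[Definition 3]{EL}. It has to be read on solutions: for the first example of \cite{EL}, $F=u_{xx}+u_x^2$ and $R=D+u_x$, the commutator is multiplication by $DF$. In \cite{EL} one also has $\ell\leq1$, an autonomous seed and a condition on integrating factors. We need none of these, so the sequences of \cite{EL} are included.

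\medskip
Fix a member $E=0$ of order $N$ and put $L=L_E$. We regard the equation as a manifold with coordinates $x,u,\ldots,u_{(N-1)x}$, on which $D$ is a vector field. Let $K_0$ be the field generated over $\mathbb{C}$ by the coordinates, the coefficients of $D$, $L$ and $R$, and all their partial derivatives. Every analytic equation has local first integrals, so a notion of integrability must say how they are obtained.

\head{Definition 2}{\it Let $K$ be a field of functions on the equation. Let $\delta$ be the exterior derivative along the common level sets of some first integrals in $K$, possibly none. A step consists of adjoining to $K$, on a smaller domain and with all partial derivatives, one of the following:
\begin{itemize}
\item[(a)] a function algebraic over $K$;
\item[(b)] (a quadrature) a function $h$ with $\delta h=\alpha$ or $\delta h=h\alpha$, where $\delta\alpha=0$;
\item[(c)] (a linear system of order $p$) the entries of an invertible $p\times p$ matrix $\Phi$ with $\delta\Phi=\Phi\Omega$, where $\delta\Omega+\Omega\wedge\Omega=0$.
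\end{itemize}
The one-forms $\alpha$ and $\Omega$ have coefficients in $K$. The equation is integrable if finitely many steps lead from $K_0$ to a field with $N$ functionally independent first integrals.}

\medskip
Along a curve in a level set, (b) is an ordinary integral and (c) is a system of $p$ linear first-order equations. The $N$ integrals give the general solution in implicit form.

\head{Proposition 1}{\it If $[L,R]=0$ on $E=0$, then $L$ commutes on $E=0$ with a differential operator $P$ over $K_0$ whose order is congruent to $k$ modulo $N$.}

\begin{proof}
Let $C_0$ be the field of first integrals in $K_0$. Its elements commute with $D^{-1}$, so we may suppose that the $Q_a$, and also the $J_a$, are linearly independent over $C_0$. With $L^*$ the adjoint of $L$, the part of negative order of $[L,R]=0$ is
\begin{gather}\label{neg}
\sum_aL(Q_a)D^{-1}\circ J_a=\sum_aQ_aD^{-1}\circ L^*(J_a).
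\end{gather}
The coefficients of an operator $\sum f_bD^{-1}\circ g_b$ are $\pm\sum f_bD^jg_b$. If the $g_b$ are independent over $C_0$, their Wronskian is nonzero, and the operator vanishes only if all $f_b=0$. Extend the $J_a$ to a basis of the $C_0$-span of the $J_a$ and $L^*(J_a)$. Then (\ref{neg}) and the independence of the $Q_a$ show that $L^*$ preserves the span of the $J_a$.

Let $\chi$ be the characteristic polynomial of $L^*$ on this span. The operator $P=R\,\chi(L)$ commutes with $L$ and has order $k+N\deg\chi$. Its part of negative order is $\sum Q_aD^{-1}\circ\chi(L^*)(J_a)=0$.
\end{proof}

\head{Example 1}The Burgers sequence has $F=u_{xx}+uu_x$ and $R=D(D+\frac12u)D^{-1}$. With $B_j=(D+\frac12u)^j\,1$, its member of order $N$ is $E=2DB_N$, and
\begin{gather*}
L=D\left[(D+\tfrac12u)^N-B_N\right]D^{-1}.
\end{gather*}
On $E=0$ the function $B_N$ is a first integral, so $L=R^N-B_N$ commutes with $R$. Here $P=RL$.

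\section{An integration procedure}

\head{Theorem}{\it Let (\ref{seq}) be a proper differential sequence with $\gcd(n,k)=1$. Then every member of order $N\geq3$ is integrable by algebraic steps, quadratures and at most one linear system, of order at most four. The linear system is needed only if the equation that remains after all first integrals obtainable by quadratures have been fixed has a nonzero semisimple algebra of contact symmetries.

The same holds for any single equation of order $N\geq3$ whose linearisation commutes, on solutions, with an operator (\ref{R}) of order coprime to $N$.}

\medskip
In particular, if $n\geq3$, the whole sequence is integrable. The bound four does not depend on $n$, $k$, $\ell$ or $N$. Following \cite{EL}, we call an alternative equation {\it completely compatible} with $E_i=0$ if its general solution gives that of $E_i=0$.

\head{Corollary}{\it Every member $E_i=0$, $i\geq2$, covered by the Theorem is completely compatible with an equation of order $n$,
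\begin{gather*}
F=\tilde Q_i(x,u,\ldots,u_{(n-1)x};c_1,\ldots,c_{N-n}),
\end{gather*}
which has no nonlocal variables. The function $\tilde Q_i$ is found by the steps in the Theorem and by elimination.}

\begin{proof}
The $N$ integrals have a nonzero Jacobian with respect to $u,\ldots,u_{(N-1)x}$. Hence we can equate $N-n$ of them to constants $c_j$ and solve for $u_{nx},\ldots,u_{(N-1)x}$. On each such level set, $E_i=0$ is equivalent to the resulting equation for $u_{nx}$. Substitution of this $u_{nx}$ into $F$ gives $\tilde Q_i$.
\end{proof}

We turn to the proof of the Theorem. By Proposition 1, $L$ commutes with a differential operator $P$ of order coprime to $N$.

Among the fields reached from $K_0$ by steps (a) and (b), choose a field $K$ with the largest number of independent first integrals $I_1,\ldots,I_r$. Put $d=N-r$. We call the common level sets, of dimension $d+1$, the {\it leaves}. From now on $\delta$ is the exterior derivative along the leaves and $\dd$ is the full exterior derivative. Until the last part of the proof we enlarge $K$ only by steps (a) and (b), and we do so without changing the notation. In particular, we may calculate as if $K$ were algebraically closed. Since $r$ is maximal, every such enlargement satisfies
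\begin{gather}\label{max}
h\in K,\quad Dh=0\quad\Longrightarrow\quad\delta h=0.
\end{gather}
We call these $h$ {\it constants} and denote their field by $C$. All forms have coefficients in $K$. A quadrature and (\ref{max}) show that, for a one-form $\alpha$ on the leaves,
\begin{gather}\label{max2}
\delta\alpha=0,\quad\alpha(D)=0\quad\Longrightarrow\quad\alpha=0.
\end{gather}

Put $\p=aD$, where $a^N$ is the leading coefficient of $L$. There is a unique $b\in K$ such that
\begin{gather*}
L=\Theta^N+v_{N-2}\Theta^{N-2}+\cdots+v_0,\qquad\Theta=\p+b.
\end{gather*}
The substitution $\Theta\mapsto\p$ is an automorphism of $K[\p]$. It takes $L$ and $P$ to commuting operators $\tilde L=\p^N+\sum v_j\p^j$ and $\tilde P$. We distinguish two cases.
\begin{itemize}
\item {\it Case A.} After an enlargement of $K$ there is a one-form $\sigma$ on the leaves with $\delta\sigma=0$ and $\sigma(\p)=1$.
\item {\it Case B.} No enlargement contains such a form.
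\end{itemize}

\head{Lemma}{\it In Case B, let $w\neq0$ be a vector over $K$ with $\p w=(h+M)w$, where $h\in K$ and $M$ is a constant matrix. Then $w=gw_0$, where $w_0$ is constant and $\p g=(h+c)g$ for some $c\in C$. If $h=0$, then $w$ is constant.}

\begin{proof}
Neither $\p f=1$ nor $\p f=cf$ with $0\neq c\in C$ has a nonzero solution in $K$, since $\delta f$ or $\delta f/(cf)$ would be a form $\sigma$. Put $M$ in upper triangular Jordan form. If the last nonzero component $w_j$ in a block were not the first component of that block, then $\p(w_{j-1}/w_j)=1$. So only first components can be nonzero. The ratio $f$ of two nonzero ones satisfies $\p f=cf$, where $c$ is the difference of the eigenvalues. Hence $c=0$ and $f$ is constant. If $h=0$, the same argument applies to $g$.
\end{proof}

The next result is the only one that uses $P$. It is proved in the Appendix.

\head{Proposition 2}{\it In Case A, the equation $\tilde L\psi=0$ has a fundamental system $\psi_1,\ldots,\psi_N$ in $K$ with $\delta\psi_i=(\p\psi_i)\sigma$. In Case B, the coefficients $v_j$ are constant.}

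\medskip
We use it to identify each leaf locally with a Lie group. Let $\omega=\dd u-u_x\dd x$.

\head{Proposition 3}{\it There are a Lie algebra $\g$ of dimension $d+1$ over $C$ and a $\g$-valued one-form $\Omega$ on the leaves, whose components $\Omega^i$ are a coframe, such that
\begin{gather*}
\delta\Omega+\tfrac12[\Omega,\Omega]=0,\qquad\xi:=\Omega(\p)\ \mbox{is constant}.
\end{gather*}
Moreover $g\omega=\sum\chi_i\Omega^i$ on the leaves, for some nonzero $g\in K$. In Case B the $\chi_i$ are constant. In Case A, $\delta\chi_i=(\p\chi_i)\sigma$ and $\sigma$ is a constant combination of the $\Omega^i$.}

\begin{proof}
{\it Step 1: a basis of forms.} Call a form horizontal if its contraction with $D$ vanishes. Let $D$ and $\p$ act on forms as Lie derivatives; on horizontal forms we still have $\p=aD$. Then $D^j\omega=\dd u_{jx}-u_{(j+1)x}\dd x$, and $\dd E=0$ gives $L\omega=0$. Thus the column $\vartheta=(\omega,\Theta\omega,\ldots,\Theta^{N-1}\omega)^T$ is a basis of the horizontal one-forms. It satisfies $\Theta\vartheta=U\vartheta$, where $U$ is the companion matrix of $\tilde L$.

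In Case A put $\theta=\Psi^{-1}\vartheta$ and $H=0$, where $\Psi$ is the Wronskian matrix of the $\psi_i$. Then $\omega=\sum\psi_i\theta^i$. In Case B put $\theta=\vartheta$ and $H=U$. Then $\omega=\theta^1$, and the eigenspaces of $H$ are one-dimensional. In both cases $H$ is constant and
\begin{gather}\label{theta}
\p\theta=(H-b)\theta.
\end{gather}

{\it Step 2: the structure equation.} Choose one-forms $\beta$ and $\tau$ with $\beta(\p)=-b$ and $\tau(\p)=1$. By (\ref{theta}),
\begin{gather}\label{str}
\dd\theta=\beta\wedge\theta+\tau\wedge H\theta+T(\theta),
\end{gather}
where $T$ is a skew bilinear map $K^N\times K^N\to K^N$ and $T(\theta)$ is the corresponding horizontal two-form. Put
\begin{gather*}
(H\cdot T)(X,Y)=T(HX,Y)+T(X,HY)-HT(X,Y).
\end{gather*}
We apply $\p$ to (\ref{str}) and use $\p\,\dd\theta=\dd\left((H-b)\theta\right)$. With $\iota$ denoting contraction with $\p$, the result is
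\begin{gather}\label{dstr}
(\iota\,\dd\beta)\wedge\theta+(\iota\,\dd\tau)\wedge H\theta+(\p T-bT+H\cdot T)(\theta)=\dd H\wedge\theta.
\end{gather}
Changing $\beta$ and $\tau$ by horizontal forms changes $T$ by an arbitrary tensor of the form
\begin{gather}\label{abs}
\beta'(X)Y-\beta'(Y)X+\tau'(X)HY-\tau'(Y)HX.
\end{gather}
Let $\mathcal{S}$ be the space of these tensors and $\mathcal{S}_0$ the subspace with $\beta'=0$. Both are defined over $C$ and are stable under $T\mapsto H\cdot T$.

If (\ref{abs}) vanishes, then $\beta'=0$, and in Case B also $\tau'=0$. This is clear when $H=0$ or $\tau'=0$. Suppose that $\tau'\neq0$ in Case B. Since $N\geq3$, we have $\dim\ker\tau'\geq2$. Taking independent $X,Y\in\ker\tau'$ shows that $\beta'$ vanishes on $\ker\tau'$. Taking $\tau'(X)=1$ then gives $HY=-\beta'(X)Y$ for all $Y\in\ker\tau'$. This is impossible, because the eigenspaces are one-dimensional.

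{\it Step 3: removal of $b$.} We claim that there is a nonzero $g\in K$ with
\begin{gather}\label{g}
\p g=(b-c)g,\qquad c\in C,\qquad c=0\ \mbox{in Case A}.
\end{gather}
It suffices to find a tensor $w\neq0$ with $\p w=(jb+M)w$, where $j\in\{1,2\}$ and $M$ is constant, with $M=0$ in Case A. Indeed, we then take a $j$th root of a nonzero component of $w$ in Case A, or of the factor given by the Lemma in Case B.

If $r\geq1$, write $\dd I_1=w\theta$. Then $\p w=w(b-H)$, as required.

If $r=0$, then $\delta=\dd$ and $\dd H=0$. By (\ref{dstr}) the class $w$ of $T$ modulo $\mathcal{S}$ satisfies $\p w=bw-H\cdot w$, so we are done unless this class is zero. If it is zero, choose $\beta$ and $\tau$ so that $T=0$. Now (\ref{dstr}) and Step 2 give $\iota\,\dd\beta=0$. Hence $\dd\beta$ is horizontal and $\p\,\dd\beta=0$. If $\dd\beta\neq0$, its components form a tensor $w$ with $j=2$. If $\dd\beta=0$, the quadrature $\dd g=-g\beta$ gives (\ref{g}). This proves the claim.

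We replace $\theta$ by $g\theta$ and $H$ by $H-c$. Then (\ref{theta})--(\ref{dstr}) hold with $b=0$ and $\beta=0$.

{\it Step 4: the coframe.} If $h\in C$ and $\dd h=w\theta$, then $\p w=-wH$. So $w$ is constant, directly in Case A and by the Lemma in Case B. Hence the $\dd I_j$ are constant combinations of the $\theta^i$, and $\dd H\wedge\theta=B(\theta)$ with a constant tensor $B$.

In Case B, (\ref{dstr}) gives $\p[T]=-H\cdot[T]+[B]$ for the classes modulo $\mathcal{S}_0$. The Lemma, applied to the vector $([T],1)$, shows that $[T]$ is constant. Choose $\tau$ so that $T$ itself is constant. Then (\ref{dstr}) reads
\begin{gather*}
\p\tau\wedge H\theta=(B-H\cdot T)(\theta).
\end{gather*}
By Step 2, $\p\tau$ is a constant combination of the $\theta^i$. In Case A we take $\tau=\sigma$ on the leaves, so that $\p\tau=0$ there.

In both cases the restrictions of $\theta^1,\ldots,\theta^N,\tau$ to the leaves span a space of dimension $d+1$ over $C$. A basis $\Omega$ of this space is a coframe, $\Omega(\p)$ is constant, and $\p\Omega=M\Omega$ with $M$ constant. In Case A, $M=0$. Write $\delta\Omega=T'(\Omega)$. Applying $\p$ gives $\p T'+M\cdot T'=0$, so $T'$ is constant, again directly or by the Lemma. The identity $\delta^2\Omega=0$ is the Jacobi identity for the bracket $-T'$. The statements about $g\omega$ follow from Step 1 and Proposition 2.
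\end{proof}

So far $\g$ could be any Lie algebra. It is restricted by the fact that the equation is scalar.

\head{Proposition 4}{\it A nonzero Levi factor $\s$ of $\g$ acts faithfully by contact symmetries on the equation defined by a generic leaf. It is one of
\begin{gather}\label{list}
\mathfrak{sl}_2,\qquad\mathfrak{sl}_2\oplus\mathfrak{sl}_2,\qquad\mathfrak{sl}_3,\qquad\mathfrak{sp}_4.
\end{gather}}

\begin{proof}
Since $\dim\s\geq3$, we have $d\geq2$. Choose a Chevalley basis of $\s$ and restrict everything to a generic leaf $\Lambda$, where the constants become complex numbers. The form $\Omega$ identifies $\Lambda$ locally with a Lie group. The right-invariant vector fields preserve $\Omega$, and therefore commute with $\p$. They contain a complex semisimple algebra of the same type as $\s$, which we also denote by $\s$.

In Case A the form $\sigma$ is closed and invariant. Hence $Y\mapsto\sigma(Y)$ is a character of $\s$, and so it is zero. In both cases it follows that $Y\chi_i=0$ for $Y\in\s$. Thus $\s$ preserves $g\omega$.

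The forms $D^j\omega$ span the $d$-dimensional space of horizontal one-forms on $\Lambda$, so $\omega$ and $D\omega$ are independent on $\Lambda$. Therefore $(x,u,u_x):\Lambda\to\mathbb{C}^3$ is a submersion. Its fibres are the Cauchy characteristics of the equation $\omega=0$. Consequently every $Y\in\s$ projects to a contact vector field on $\mathbb{C}^3$. This field is a symmetry of the equation defined by $\Lambda$, because $[Y,D]$ is a multiple of $D$. If the projection is zero, then $Yx=Yu=0$. The first equality forces $[Y,D]=0$. Then $Yu_{jx}=0$ for all $j$, and $Y=0$. So the action is faithful.

We now use two theorems of Lie; see \cite{Ol95} and \cite[Section 1]{DK}. First, a finite-dimensional algebra of contact vector fields on $\mathbb{C}^3$ is locally equivalent to an algebra of point vector fields on $\mathbb{C}^2$, with three exceptions. These are $\mathfrak{sp}_4$ and two subalgebras of it, of dimensions 6 and 7, which are not semisimple. Second, the semisimple algebras of vector fields on $\mathbb{C}^2$ are $\mathfrak{sl}_2$, $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ and $\mathfrak{sl}_3$. This gives (\ref{list}).
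\end{proof}

\begin{proof}[Proof of the Theorem]
If $d=0$, there is nothing more to do. Otherwise we realise $\g$ as a matrix algebra over $C$, by Ado's theorem, and solve $\delta\Phi=\Phi\Omega$ by Lie's classical reduction. Let $\rad$ be the radical of $\g$ and write $\Omega=\Omega_\s+\Omega_\rad$. Since $\rad$ is an ideal, $\Omega_\s$ satisfies the Maurer--Cartan equation.

The simply connected groups of the algebras (\ref{list}) are $SL_2$, $SL_2\times SL_2$, $SL_3$ and $Sp_4$. They consist of matrices of size at most four. In this group we solve $\delta G=G\Omega_\s$, with $G=1$ on a transversal to the leaves. This is the only step of type (c), and it is absent if $\s=0$.

The given matrix realisation of $\s$ integrates to a polynomial representation of the group. It sends $G$ to a matrix $\Phi_1$ with $\delta\Phi_1=\Phi_1\Omega_\s$; we take $\Phi_1=1$ if $\s=0$. For $\Phi=\Phi_2\Phi_1$ there remains the flat system
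\begin{gather*}
\delta\Phi_2=\Phi_2\left(\Phi_1\Omega_\rad\Phi_1^{-1}\right).
\end{gather*}
Its coefficient takes values in the solvable algebra $\rad$, which is triangular in a constant basis. It is therefore solved by quadratures.

Now $\p\Phi=\Phi\xi$ with $\xi\neq0$. If $\xi$ has an eigenvector $e$ with eigenvalue $\lambda\neq0$, let $s=\lambda^{-1}\log(\Phi e)_i$ for a nonzero component $(\Phi e)_i$. If $\xi$ is nilpotent, choose constant vectors with $\xi e'=e\neq0$ and $\xi e=0$, and let $s=(\Phi e')_i/(\Phi e)_i$. In both cases $\p s=1$. The entries of
\begin{gather*}
\mathcal{I}=\Phi\exp(-s\xi)
\end{gather*}
are obtained by further quadratures, and they are first integrals. We have
\begin{gather*}
\delta\mathcal{I}=\Phi\,(\Omega-\xi\,\delta s)\exp(-s\xi).
\end{gather*}
As $\Omega$ is a coframe, the kernel of $\delta\mathcal{I}$ is spanned by $\p$. So $d$ entries of $\mathcal{I}$ are independent on the leaves. With $I_1,\ldots,I_r$ they give $N$ independent first integrals. The assertion about contact symmetries is contained in Proposition 4. Only the single equation $E=0$ has been used, which proves the last assertion.
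\end{proof}

\head{Example 2}The Theorem applies to all members beyond the seed in each of the sequences of \cite{EL}, since these have $n=2$ and $k=1$. For the Burgers sequence the Corollary supplies the completely compatible alternative sequence that was not found there. The integrals can be read off from the known Cole--Hopf linearisation. In the notation of Example 1, let $\lambda_0,\ldots,\lambda_{N-1}$ be the $N$th roots of $B_N$ and put $Y_l=\sum_{j=0}^{N-1}\lambda_l^{-j}B_j$. Then $(D+\frac12u)Y_l=\lambda_lY_l$, so
\begin{gather*}
B_N,\qquad e^{(\lambda_0-\lambda_l)x}\,Y_l/Y_0,\qquad l=1,\ldots,N-1,
\end{gather*}
are first integrals. For fixed $x$ they determine $B_1,\ldots,B_N$, and so they are independent.

\head{Example 3}We show that a proper sequence need not be integrable. For a function $f(x,p)$ with $f_p\neq0$, take $m=2$ and
\begin{gather*}
F=u-f(x,u_{kx}),\qquad R=f_p(x,u_{kx})D^k.
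\end{gather*}
Then $L_{E_1}=1-R$. The second member is equivalent to $D^kF=0$, and on it $L_{E_2}=R(1-R)$. So the sequence is proper, with $n=k$. The solutions of $E_2=0$ are the sums of a solution of $E_1=0$ and a polynomial of degree less than $k$.

For $k=2$ and $f=\sqrt{(p-x)/6}$ the seed is the first Painlev\'e equation, $u_{xx}=6u^2+x$. Casale \cite{Ca} proved that it has no nonconstant first integral in any tower over $\mathbb{C}(x,u,u_x)$ built from algebraic extensions and solutions of flat linear systems. Until a nonconstant first integral appears, all steps of Definition 2 are of this kind. Hence the seed is not integrable.

The fourth-order member is not integrable either. Its field $K_0$ contains the two coefficients of the polynomial, and each slice on which they are fixed is a copy of the seed. As long as all known integrals are constant on the slices, the functions adjoined in steps (b) and (c) satisfy flat linear systems along the slices. So do their partial derivatives up to any given order. The earliest integral that is not constant on the slices would thus contradict Casale's theorem on a generic slice.

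{\it The condition $\gcd(n,k)=1$ therefore cannot be omitted.}

For $k=1$ the orders are coprime, but the two members, of orders one and two, amount to an arbitrary first-order equation. An extension of the Theorem to $N\leq2$ would have to solve all such equations.

\head{Example 4}We show that quadratures alone do not suffice. Put
\begin{gather*}
S=\frac{u_{3x}}{u_x}-\frac{3u_{xx}^2}{2u_x^2}-2uu_x^2,\qquad\mathcal{H}=D^3+2SD+S_x,\\
F=u_xS,\qquad R=u_xD^{-1}\mathcal{H}\,u_x^{-1}=u_x\left(D^2+2S-D^{-1}\circ S_x\right)u_x^{-1}.
\end{gather*}
This is a form of the stationary Schwarzian KdV hierarchy, with $n=3$ and $k=2$. We have $E_j=u_xV_j[S]$, where $V_1=S$ and $DV_{j+1}=\mathcal{H}V_j$ define the Lenard polynomials. The linearisation of $S$ is $\mathcal{H}u_x^{-1}$. So on $E_j=0$ we have $L_{E_j}=u_xV_j'\mathcal{H}u_x^{-1}$, where $V_j'$ is the linearisation with respect to $S$. The operator $\mathcal{H}D^{-1}$ is a recursion operator of each KdV flow $S_t=\mathcal{H}V_j$ \cite{Ol93}, whence $[\mathcal{H}V_j',\mathcal{H}D^{-1}]=0$ on $V_j=0$. Conjugation by $\mathcal{H}$ shows that the infinite sequence is proper. By the Theorem it is integrable.

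Let $y_1,y_2$ be independent solutions of the Airy equation $y''(u)=uy(u)$, whose Galois group is $SL_2$. The seed says that $y_1(u)/y_2(u)=M(x)$ for a M\"obius transformation $M$. The field $K_0(y_i,y_i')$ is generated by $u,y_i,y_i'$ and the rational functions of $M$, and the latter are its first integrals. The Galois group acts transitively on $M$. Hence $K_0$ has no nonconstant first integral.

Suppose that steps (a) and (b) produce one. The first step to do so is a quadrature $K'\subset K'(h)$ with $h$ transcendental over $K'$. Then $h-g$ or $h^j/g$ is a first integral for some $g\in K'$ and $j\geq1$ \cite[Section 5.1]{Br}. Its differential, or logarithmic differential, is a closed form $\alpha\neq0$ over $K'$ with $\alpha(D)=0$. The symmetries with characteristics $u_x$, $xu_x$, $x^2u_x$ span $\mathfrak{sl}_2$ and form a frame together with $D$. The values of $\alpha$ on them are first integrals in $K'$, that is, numbers. Since $\alpha$ is closed, it vanishes on $[\mathfrak{sl}_2,\mathfrak{sl}_2]=\mathfrak{sl}_2$. So $\alpha=0$, a contradiction.

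{\it The linear system therefore cannot be omitted.}

\section{Discussion}

For coprime orders, the commutation condition of \cite{EL} alone forces every member of order at least three to be integrable. Nonlocal terms are no obstacle, since they disappear on multiplication by a polynomial in the linearisation. However high the order of the member, the part of the integration that is not a quadrature reduces to one linear system of order at most four.

Our results are local and concern generic solutions. Members of order one or two must be examined separately. We have not decided whether the bound four can be lowered. Example 3 is nonautonomous and has only two members, so it leaves open whether sufficiently long proper sequences are integrable when $\gcd(n,k)>1$. The common eigenspaces of $L$ and $P$ may then have dimension greater than one, and the argument of the Appendix does not apply.

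\appendix
\section{Appendix}

We prove Proposition 2. The spectral curve and the use of the Abel map are classical \cite{BC,Kr}, and it is known that finite-gap spectral problems are solvable by quadratures \cite{Bz}. We also need to control the eigenfunctions in all directions along the leaves, and to allow singular spectral curves. For this we use (\ref{max}) and (\ref{max2}).

\head{The spectral curve}If $\p\psi=\kappa\psi$, then $\p^j\psi=\kappa_j\psi$, where $\kappa_0=1$ and $\kappa_{j+1}=\p\kappa_j+\kappa\kappa_j$. The equation $\tilde L\psi=\mu\psi$ becomes
\begin{gather}\label{ric}
\kappa_N+v_{N-2}\kappa_{N-2}+\cdots+v_0=\mu.
\end{gather}
For $\mu=z^N$, comparison of coefficients gives a unique solution $\kappa=z+O(z^{-1})$ in $K((z^{-1}))$. Then $\tilde P\psi=\nu\psi$, where $\nu\in K((z^{-1}))$ has degree equal to the order of $P$. If $\p\nu\neq0$, the series $[\tilde L(\nu\psi)-\nu\tilde L\psi]/\psi$ has the same leading term as $Nz^{N-1}\p\nu$, although it vanishes by commutativity. Hence $\nu\in C((z^{-1}))$.

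Division of the operators $\p^j\tilde P$ by $\tilde L-\mu$ gives an $N\times N$ matrix over $K[\mu]$ with eigenvector $(\kappa_0,\ldots,\kappa_{N-1})$ and eigenvalue $\nu$. Because the orders are coprime, the $N$ conjugates $\nu(\zeta z)$, $\zeta^N=1$, are distinct. So the characteristic polynomial has coefficients in $C[\mu]$ and is irreducible over $K((\mu^{-1}))$.

Let $\Gamma$ be the smooth projective curve over $C$ with function field $C(\mu,\nu)$. The function $\mu$ has degree $N$ and a single pole, $\infty$, at which $z^{-1}$ is a formal local parameter. The eigenvalue $\nu$ is simple, so $\kappa\in K(\Gamma)$. The operators $\p$ and $\delta$ act on $K(\Gamma)$ through $K$ and annihilate $C(\Gamma)$. The functions $\mu^l\kappa_j$, $l\geq0$, $0\leq j<N$, have distinct pole orders $Nl+j$ at $\infty$. In particular, $\kappa_0,\ldots,\kappa_{N-1}$ is a basis of $K(\Gamma)$ over $K(\mu)$.

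\head{The poles of $\kappa$}Call a point of $\Gamma\setminus\{\infty\}$ {\it fixed} if it is defined over $C$, and {\it moving} otherwise. At a fixed point, $\p$ does not raise the order of a pole. At a moving point $\gamma$, the value $\rho=\mu(\gamma)$ is not constant. So $t=\mu-\rho$ is a local parameter with $\p t\neq0$, and $\p$ raises the order of a pole by one.

Suppose that $\kappa$ has a pole of order $e\geq1$ at a fixed point, or of order $e\geq2$ at a moving point. Then $\kappa_j$ has a pole of order $je$, which contradicts (\ref{ric}). If $\kappa=e\,\p t/t+O(1)$ at a moving point, the coefficient of $t^{-j}$ in $\kappa_j$ is $e(e-1)\cdots(e-j+1)(\p t)^j$. By (\ref{ric}), $e\in\{0,\ldots,N-1\}$. Thus the finite poles of $\kappa$ are moving points $\gamma_i$, with principal parts
\begin{gather*}
-\frac{e_i\,\p\rho_i}{\mu-\rho_i},\qquad\rho_i=\mu(\gamma_i),\qquad e_i\in\{1,\ldots,N-1\}.
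\end{gather*}
For a holomorphic differential $\eta=f\,d\mu$ on $\Gamma$, with $f\in C(\Gamma)$, put
\begin{gather*}
\alpha_\eta=\sum_ie_if(\gamma_i)\,\delta\rho_i,\qquad c_\eta=\mathop{\rm res}_\infty(z\eta)\in C.
\end{gather*}
Each $f(\gamma_i)$ is algebraic over $C(\rho_i)$, so $\delta\alpha_\eta=0$. The residue theorem for $\kappa\eta$ gives
\begin{gather}\label{abel}
\alpha_\eta(\p)=c_\eta.
\end{gather}

\head{Case A}By (\ref{max2}) and (\ref{abel}), $\alpha_\eta=c_\eta\sigma$ for all $\eta$. Prescribed principal parts belong to a rational function on $\Gamma$ if and only if their residues against every holomorphic differential sum to zero. Hence there is a unique one-form $A$ on the leaves, with coefficients in $K(\Gamma)$, such that
\begin{gather*}
A=-\frac{e_i\,\delta\rho_i}{\mu-\rho_i}+O(1)\ \mbox{ at }\gamma_i,\qquad A=z\sigma+O(z^{-1})\ \mbox{ at }\infty,
\end{gather*}
and $A$ has no other poles. These principal parts are $\delta$-closed. So $\delta A$ and $A(\p)-\kappa$ have no poles and vanish at $\infty$. Therefore $\delta A=0$ and $A(\p)=\kappa$. Write
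\begin{gather}\label{Z}
A=\sum_{j=0}^{N-1}Z_j(\mu)\kappa_j,
\end{gather}
where the one-forms $Z_j$ are rational in $\mu$. We show that they are polynomial.

First let $\rho\in K\setminus C$ and $t=\mu-\rho$. Let $p_1,\ldots,p_N$ be the branches of $\Gamma$ over $\rho$. Write $\kappa(p_i)=\epsilon_i\,\p t/t+\hat\kappa_i$, where $\epsilon_i\geq0$ is an integer and $\hat\kappa_i$ is regular. The matrix with entries
\begin{gather*}
t^{\epsilon_i}\kappa_j(p_i)=(\p+\hat\kappa_i)^j\,t^{\epsilon_i}
\end{gather*}
is regular. By Liouville's formula its determinant $\Delta\neq0$ satisfies $\p\Delta=-\Delta\sum\hat\kappa_i$. Since $\p$ lowers the order of a zero at $t=0$, it follows that $\Delta$ is a unit. The forms $t^{\epsilon_i}A(p_i)$ are regular. Cramer's rule, applied to (\ref{Z}), shows that the $Z_j$ are regular at $\rho$.

Next let $\mu_0\in C$ and put $\mu=\mu_0+t^{N!}$. The $N$ branches $p_i$ are power series in $t$. Each $A(p_i)$ is a power series whose coefficients are closed forms. Quadratures, finitely many for each coefficient, give units $\psi_i\in K[[t]]$ with $\delta\psi_i=A(p_i)\psi_i$. They satisfy
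\begin{gather}\label{lin}
\tilde L\psi=\mu\psi,\qquad\delta\psi=\sum_jZ_j\,\p^j\psi,
\end{gather}
and their Wronskian $\psi_1\cdots\psi_N\det\kappa_j(p_i)$ is not zero.

If the Wronskian vanishes at $t=0$, there is a nontrivial relation $\sum c_i\psi_i|_{t=0}=0$ with $\p c_i=0$. Replace one $\psi_i$ with $c_i\neq0$ by $t^{-1}\sum c_i\psi_i$. This preserves (\ref{lin}), because $\delta c_i=0$ by (\ref{max}), and it lowers the order of the Wronskian by one. After finitely many replacements the Wronskian is a unit. Cramer's rule, applied to (\ref{lin}), shows that the $Z_j$ are regular at $\mu_0$.

Thus $A-\kappa\sigma$ is a linear combination of the functions $\mu^l\kappa_j$, whose pole orders at $\infty$ are distinct and nonnegative. As $A-\kappa\sigma$ vanishes at $\infty$, it is zero. So the second equation in (\ref{lin}) reads $\delta\psi=(\p\psi)\sigma$. For $\mu_0=0$, the values at $t=0$ of the modified series $\psi_i$ are the required fundamental system.

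\head{Case B}If $\Gamma$ had positive genus, some holomorphic $\eta$ would not vanish at $\infty$. Then $c_\eta\neq0$, and $\alpha_\eta/c_\eta$ would be a form $\sigma$ by (\ref{abel}). So $\Gamma$ is rational. Choose a coordinate $y=z+O(z^{-1})$ on it, defined over $C$. Then $\mu=\mu(y)$ is a polynomial with constant coefficients, and comparison of principal parts gives
\begin{gather*}
\kappa=y+\frac{\p q}{q},\qquad q(y)=\prod_i\left(y-y(\gamma_i)\right)^{e_i}.
\end{gather*}
Let $W=q(\p)$, with the coefficients written on the left. Equation (\ref{ric}) says that $\tilde LW=W\mu(\p)$.

Right multiplication by $\mu(\p)$ is therefore an endomorphism of the differential module $K[\p]/K[\p]W$. Its matrix satisfies a Lax equation, so its characteristic polynomial $\chi$ is constant. By the Cayley--Hamilton theorem, $W$ is a right factor of the operator $W_0=\chi(\mu(\p))$, which has constant coefficients.

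We claim that $W$ has constant coefficients, and may suppose that $W\neq W_0$. On the coordinates of $K[\p]/K[\p]W_0$, the operator $\p$ acts as differentiation plus a constant matrix. So the Pl\"ucker vector of the submodule $K[\p]W/K[\p]W_0$ satisfies an equation of the form considered in the Lemma, and is proportional to a constant vector. Thus the submodule is defined over $C$. So is its unique monic element of least order, which is $W$.

The roots of $q$ are therefore constant. They are also the coordinates of moving points, so there are none. Hence $W=1$ and $\tilde L=\mu(\p)$, which completes the proof of Proposition 2. \qed

\end{document}
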